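\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbf{T}}
\def\HH{\mathcal{H}}
\def\Co{\mathcal{C}}
\def\Cb{\overline{\mathcal{C}}}
\def\NN{\mathcal{N}}
\def\area{\operatorname{area}}

\title{On dimer models, coamoebas, and angle sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Forsg{\aa}rd's theorem that the closed coamoeba of a plane curve deformation retracts onto the dimer model of its shell precisely when its complement has the largest possible number of components. The combinatorial core of the theorem is reduced to the fact that the angles of a polygon add up to a multiple of $\pi$. We also extend the theorem to shells which are not simple.
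\end{abstract}

\maketitle

\section{Introduction}

A convex lattice polygon $\NN$ gives rise to two kinds of objects on the real two-torus $\TT^2$. On the one hand there are dimer models, which Hanany and Vegh \cite{HV07} and Stienstra \cite{Sti08} construct from arrangements of oriented curves dual to $\NN$. On the other hand there are the coamoebas of polynomials with Newton polygon $\NN$. A link between the two was proposed in \cite{FHKV08}, and in examples of Futaki, Ueda, and Yamazaki \cite{FU10, UY11} the coamoeba retracts onto a dimer model.

Forsg{\aa}rd \cite{For19} determined exactly when this happens. A coamoeba $\Co$ comes with a line arrangement $\HH$, its \emph{shell}, whose cells $P$ carry integer \emph{indices} $\iota(P)$. From these data one builds a graph, which one tries to turn into a dimer model by \emph{Yang--Baxter modifications}; see \S\ref{sec:shell} and \S\ref{sec:graphs} for definitions. The purpose of this note is to give simpler proofs of the following two results, which are Theorems 1.1 and 1.2 of \cite{For19}. The first is the technical one, and the inequality in it goes back to \cite{FJ14}.

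\begin{theorem}\label{thm:cells}
A simple dual arrangement of $\NN$, equipped with any index map, has at most $2\area(\NN)$ cells of index zero. Equality holds if and only if
\begin{equation}\label{eq:T}
|\iota(P)|\leq 2 \text{ for all cells $P$, and all cells of index $\pm2$ are triangles.}\tag{T}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:main}
For a bivariate polynomial with Newton polygon $\NN$, coamoeba $\Co$, and simple shell $\HH$, the following are equivalent.
\begin{enumerate}
\item[(a)] A dimer model obtained from $\HH$ by the index graph algorithm and Yang--Baxter modifications is a deformation retract of\/ $\Cb$.
\item[(b)] The set $\TT^2\setminus\Cb$ has $2\area(\NN)$ connected components.
\end{enumerate}
In this case \eqref{eq:T} holds, and the dimer model $G_\HH$ obtained by one modification at each triangle of index $\pm2$ is a strong deformation retract of\/ $\Cb$.
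\end{theorem}

The shell is assumed to be simple because the algorithm of \cite{For19} requires this of its input. In \S\ref{sec:nonsimple} we show that the theorem holds for every shell, if the algorithm is applied to a small perturbation of it.

The only earlier proof known to us is that of \cite{For19}. There, a part of the arrangement is decomposed into self-intersecting cycles, and each cycle is lifted to the plane and split according to winding numbers. The pieces are estimated by an angle inequality \cite[Lemma 4.4]{FJ14}, and the case of equality takes two further inductive lemmas. The faces of the dimer model are counted using the theory of consistent dimer models \cite{Gul08, IU11}.

We use none of these steps. Instead we consider the connected components of the regions where the index exceeds a given level, which we call \emph{terraces}. The key observation is that the convex angles of a terrace add up to a multiple of $\pi$. As a result, the deficit in Theorem~\ref{thm:cells} is a sum of nonnegative integers, one for each terrace. A second reduction modulo $\pi$ settles the case of equality. Apart from elementary surface topology, we quote only three basic properties of coamoebas, (C1)--(C3) below, which are also the starting point of \cite{For19}.

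Several ingredients are borrowed. The idea of counting cells by means of angles, and Lemma~\ref{lem:area}, are due to Forsg{\aa}rd and Johansson \cite{FJ14}; see also \cite{Hol22} for the case $|\iota|\leq 1$. The description of $G_\HH$ in Proposition~\ref{pro:G} is from \cite{For19}. We include proofs of both. Curvature is summed level by level, with respect to an index, in work on Arnold's invariant $J^+$ of immersed curves \cite{LP13, Fri15}, and the invariant used in Proposition~\ref{pro:faces} is modelled on Viro's formula for $J^+$ \cite{Vir96}.

\section{The coamoeba and its shell}\label{sec:shell}

Let $\TT^2=(\RR/2\pi\ZZ)^2$, with its flat metric, and let $\NN$ be a two-dimensional convex lattice polygon. Cut the boundary of $\NN$ into primitive lattice segments. Let $\gamma_1,\dots,\gamma_n$ be their primitive outward normals, listed counterclockwise starting from a vertex of $\NN$. Note that $\sum_i\gamma_i=0$.

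A \emph{dual arrangement} $\HH$ of $\NN$ is a family of $n$ oriented closed geodesics in $\TT^2$, called \emph{lines}, with homology classes $\gamma_1,\dots,\gamma_n$. It is \emph{simple} if no point lies on three of the lines; in particular, the lines are then distinct. The components of $\TT^2\setminus\HH$ are its \emph{cells}. Each cell lifts homeomorphically to a bounded open convex polygon in $\RR^2$. Sides, corners, and convexity always refer to such a lift.

Let $f$ be a polynomial with Newton polygon $\NN$. Its \emph{coamoeba} is
\[
\Co=\big\{(\arg z_1,\arg z_2) : z\in(\CC^\times)^2,\ f(z)=0\big\}\subset\TT^2 .
\]
The terms of $f$ on a side of $\NN$ with primitive direction $e$ add up to a monomial times a product $\prod_j(z^e-c_j)$. Each factor defines a line $\{t\in\TT^2:\langle e,t\rangle=\arg c_j\}$, which we orient by the outward normal of the side. These lines, counted with multiplicity, form a dual arrangement $\HH$ of $\NN$, the \emph{shell}. It has the following properties.
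\begin{enumerate}
\item[(C1)] $\Cb=\Co\cup\HH$; see \cite{Joh13, NS13}.
\item[(C2)] If a line segment with both endpoints outside $\Cb$ meets $\Cb$, then it meets $\HH$; see \cite[Lemma 2.3]{FJ15}.
\end{enumerate}
Thus $P\setminus\Cb$ is open and convex for each cell $P$, and the nonempty sets of this form are the components of $\TT^2\setminus\Cb$. We fix one point in each component and denote the set of these points by $O$. Pushing each component radially away from its point, we obtain the following.

\begin{lemma}\label{lem:O}
The points of $O$ lie in distinct cells, and $\Cb$ is a strong deformation retract of\/ $\TT^2\setminus O$.\qed
\end{lemma}

\section{Graphs obtained from an arrangement}\label{sec:graphs}

\subsection{The index map}
An \emph{index map} of a dual arrangement assigns an integer $\iota(P)$ to each cell, in such a way that $\iota$ increases by one whenever a line is crossed from its left to its right. Adding a constant gives another index map. For a shell we always use the index map of Johansson \cite[\S6]{Joh13}, which has the following property.
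\begin{enumerate}
\item[(C3)] Every cell of nonzero index is contained in $\Cb$; see \cite[Theorem 5.1]{Joh13}.
\end{enumerate}

From now on, and until \S\ref{sec:nonsimple}, let $\HH$ be simple. The four sectors at a vertex $v$ of $\HH$ have indices $k+1$, $k$, $k-1$, $k$ in cyclic order, and we put $\iota(v)=k$. Let $\theta(v)$ be the angle of the two sectors of index $k\pm1$. The other two sectors have the angle $\varphi(v)=\pi-\theta(v)$, which is also the angle between the directions of the two oriented lines.

\begin{lemma}[{\cite[Lemma 3.2]{FJ14}}]\label{lem:area}
We have $\sum_v\theta(v)=2\pi\area(\NN)$.
\end{lemma}

\begin{proof}
Let $a_1\leq\dots\leq a_n<a_1+2\pi$ be the arguments of $\gamma_1,\dots,\gamma_n$, and let $d_{ij}=\det(\gamma_i,\gamma_j)$. For $i<j$, the $i$th and $j$th lines meet in $|d_{ij}|$ points. At each of them $\theta=|\pi+a_i-a_j|$, and $\pi+a_i-a_j$ has the sign of $d_{ij}$. Hence
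\[
\sum_v\theta(v)=\sum_{i<j}d_{ij}(\pi+a_i-a_j)=\pi\sum_{i<j}d_{ij}+\sum_i a_i\sum_j d_{ij}.
\]
The last term vanishes, since $\sum_j\gamma_j=0$. The vectors $\gamma_i$ trace out a rotated copy of $\NN$, so $\sum_{i<j}d_{ij}=2\area(\NN)$ by the shoelace formula.
\end{proof}

The exterior angles of each cell add up to $2\pi$. Multiply this relation by $w(\iota(P))$, where $w\colon\ZZ\to\RR$ is any function, sum over the cells, and collect the terms at each vertex. This gives
\begin{equation}\label{eq:w}
2\pi\sum_P w(\iota(P))=\sum_{k\in\ZZ}\ \sum_{\iota(v)=k}\Big(2w(k)\,\theta(v)+\big(w(k-1)+w(k+1)\big)\,\varphi(v)\Big).
\end{equation}

\subsection{The index graph}
The \emph{index graph algorithm} of \cite{For19} places a node in each cell of odd index. The node is white if $\iota\equiv1$ and black if $\iota\equiv-1$ modulo $4$. Through each vertex $v$ of $\HH$ it draws an edge, joining the nodes of the two sectors of odd index. If $\iota(v)$ is even, then the two nodes have different colors and the edge is undirected. If $\iota(v)$ is odd, then they have the same color and the edge is given a direction, which will play no role here.

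Each face of the resulting \emph{index graph} is an open disc. It consists of one cell of even index with a triangular piece of an odd cell attached along each side.

\subsection{Yang--Baxter modifications}
A \emph{Yang--Baxter modification} pushes one side of a triangular cell across the opposite vertex, the lines being allowed to bend. Indices are unchanged away from the triangle, and the graph is replaced by the index graph of the new arrangement. A \emph{dimer model obtained from $\HH$} is a graph without directed edges which is reached by finitely many such modifications. It is bipartite, and it is defined up to isotopy.

Near the triangle, let $s_i$ be equal to $\frac12$, $0$, or $-\frac12$ to the right of, on, or to the left of the $i$th of the three lines. For some constant $c$, the nearby cells and vertices have index $c+s_1+s_2+s_3$. If $(s_1,s_2,s_3)$ is the value on the triangle, then
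\begin{equation}\label{eq:YB}
\text{the triangle has index } c+s_1+s_2+s_3, \text{ and its corners have indices } c+s_i .
\end{equation}
The modification keeps $c$ and changes the sign of each $s_i$ in \eqref{eq:YB}.

\begin{proposition}\label{pro:faces}
Every dimer model obtained from $\HH$ has $2\area(\NN)$ faces.
\end{proposition}

\begin{proof}
In the final arrangement all vertices have even index. Adjacent vertices differ in index by at most one, and the arrangement is connected, so all vertices have the same even index. Subtract this number from $\iota$ throughout the sequence of modifications, and consider
\[
J=\sum_P\big(1-\iota(P)^2\big)+\sum_v\iota(v)^2 .
\]
In the final arrangement the vertices now have index $0$ and the cells have index $0$ or $\pm1$, so $J$ is the number of faces of the dimer model.

For $w(k)=1-k^2$, the summand on the right of \eqref{eq:w} is $2\theta(v)-2\pi k^2$. By Lemma~\ref{lem:area}, the initial arrangement $\HH$ therefore has $J=2\area(\NN)$.

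Finally, by \eqref{eq:YB}, a triangle and its corners contribute
\[
1-\Big(c+\sum s_i\Big)^2+\sum(c+s_i)^2=1+2c^2+\sum s_i^2-\Big(\sum s_i\Big)^2
\]
to $J$. This is unchanged when all $s_i$ change sign, so modifications preserve $J$.
\end{proof}

\begin{proposition}\label{pro:G}
If \eqref{eq:T} holds, then one modification at each triangle of index $\pm2$ gives a dimer model $G_\HH$. It can be drawn in the union of the closed cells of\/ $\HH$ of nonzero index, so that each face is an open disc containing exactly one cell of index zero.
\end{proposition}

\begin{proof}
All vertices have index $0$ or $\pm1$, and a vertex of index $\pm1$ has exactly one sector of index $\pm2$. So the closed triangles of index $\pm2$ are disjoint, and their corners are the vertices of nonzero index. For such a triangle $c=s_1=s_2=s_3=\pm\frac12$. By \eqref{eq:YB}, it is replaced by a triangle of index $\mp1$ with corners of index zero. Hence no directed edges remain.

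In the graph, the three edges surrounding the triangle are replaced by a new node, joined to the nodes of the three cells along its sides. We place the new node at the center of the triangle and let its edges cross the sides at their midpoints. The face which contained the triangle is thereby divided among the adjacent faces, which are those of the cells of index zero opposite to its corners. These faces remain discs, and no edge enters a cell of index zero.
\end{proof}

\begin{remark}
The graph $G_\HH$ has a perfect matching. Indeed, give the edge through a vertex $v$ the weight $\varphi(v)$, and the edge across a side $vv'$ of a triangle the weight $\theta(v)+\theta(v')$. The weights at each node add up to $2\pi$, so Hall's marriage theorem applies.
\end{remark}

\section{Intermezzo: Terraces}\label{sec:terraces}

For a compact surface $U\subset\TT^2$ with polygonal boundary and interior angles $\beta_1,\dots,\beta_r$, the Gauss--Bonnet formula reads
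\begin{equation}\label{eq:GB}
\sum_j(\pi-\beta_j)=2\pi\chi(U).
\end{equation}
In particular, \emph{the interior angles add up to a multiple of $\pi$.}

For $k\geq1$, let $X_k$ be the union of the closed cells of index greater than $k$, and let $X_{-k}$ be the union of the closed cells of index less than $-k$. A connected component of $X_{\pm k}$ is a \emph{terrace} of \emph{level} $\pm k$. Reversing all lines replaces $\iota$ by $-\iota$ and preserves $\theta$, so it is enough to give arguments for positive levels.

Let $k\geq 1$. Of the four sectors at a vertex $v$, the set $X_k$ contains none if $\iota(v)<k$, one if $\iota(v)=k$, three if $\iota(v)=k+1$, and all four otherwise. Hence $X_k$ is a surface with polygonal boundary, and its corners are
\begin{itemize}
\item a \emph{convex} corner of angle $\theta(v)$ at each vertex of index $k$, and
\item a \emph{reflex} corner of angle $2\pi-\theta(v)$ at each vertex of index $k+1$.
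\end{itemize}
For a terrace $U$, let $\Theta(U)$ be the sum of the angles at its convex corners, and put
\[
\delta(U)=\frac{\Theta(U)}{\pi}-\chi(U).
\]

\begin{proposition}\label{pro:deficit}
The number $n_0$ of cells of index zero satisfies
\[
2\area(\NN)-n_0=\sum_U\delta(U),
\]
where the sum runs over the terraces of all levels.
\end{proposition}

\begin{proof}
Let $\Theta_k$ and $\Phi_k$ be the sums of $\theta(v)$ and of $\varphi(v)$ over the vertices of index $k$. By \eqref{eq:GB}, we have $2\pi\chi(X_k)=\Phi_k-\Phi_{k+1}$ for $k\geq1$. Summing over $k$, and doing the same for negative levels, gives $\Phi_1+\Phi_{-1}=2\pi\sum_U\chi(U)$. Taking for $w$ in \eqref{eq:w} the indicator function of $0$, we find
\[
n_0=\frac{2\Theta_0+\Phi_1+\Phi_{-1}}{2\pi}=\frac{\Theta_0}{\pi}+\sum_U\chi(U).
\]
Each vertex of nonzero index is a convex corner of exactly one terrace, so Lemma~\ref{lem:area} gives
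\[
2\area(\NN)=\frac{\Theta_0}{\pi}+\sum_U\frac{\Theta(U)}{\pi}.
\]
The claim follows by subtraction.
\end{proof}

\begin{lemma}\label{lem:key}
For every terrace $U$, the number $\delta(U)$ is a nonnegative integer. If $\delta(U)=0$, then either $U$ is a disc with $\Theta(U)=\pi$, or $U=\TT^2$.
\end{lemma}

\begin{proof}
Let $U$ have level $k\geq1$. Its reflex corners are the convex corners of the terraces $U'\subset U$ of level $k+1$. As the interior angles of $U$ add up to a multiple of $\pi$,
\[
\Theta(U)\equiv\sum_{U'}\Theta(U')\pmod\pi .
\]
At the highest level the sum is empty. By descending induction, $\Theta(U)$ is a multiple of $\pi$.

If $U$ is a disc, then it has a convex corner by \eqref{eq:GB}. So $\Theta(U)\geq\pi$, and the claims follow. Otherwise $\chi(U)\leq0$, and again $\delta(U)\geq0$. In this case $\delta(U)=0$ means that $\chi(U)=0$ and that $U$ has no convex corners. By \eqref{eq:GB} it then has no reflex corners either. Since every vertex of $\HH$ on the boundary of $U$ is a corner, the boundary is empty and $U=\TT^2$.
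\end{proof}

\section{Dimer models as retracts of coamoebas}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
The inequality follows from Proposition~\ref{pro:deficit} and Lemma~\ref{lem:key}. If \eqref{eq:T} holds, then the terraces are the closed triangles of index $\pm2$. Each has $\delta=0$, so equality holds.

Conversely, suppose that $n_0=2\area(\NN)$. Then $n_0>0$, so no terrace is all of $\TT^2$, and every terrace is a disc with $\Theta=\pi$. Let $m$ be the largest index of a cell. By symmetry it suffices to show that if $m\geq2$, then $m=2$ and the cells of index $m$ are triangles. The closed cells of index $m$ are the terraces of level $m-1$. They are disjoint convex polygons with angle sum $\pi$, that is, triangles.

Suppose that $m\geq3$. Let $T$ be one of these triangles, with angles $\alpha_1,\alpha_2,\alpha_3$, and let $U$ be the terrace of level $m-2$ containing it. The reflex corners of $U$ are the corners of the triangles of index $m$ in $U$, and $T$ meets the boundary of $U$ exactly in its three corners. Since $U$ is a disc, the sides of $T$ cut it into $T$ and three discs $U_1,U_2,U_3$, where $U_i$ lies along the side opposite to $\alpha_i$. Let $\sigma_i\geq0$ be the sum of the angles at those convex corners of $U$ which lie in $U_i$.

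We add up the interior angles of $U_1$. At the two ends of the side shared with $T$ they are $\pi-\alpha_2$ and $\pi-\alpha_3$. The convex corners of $U$ contribute $\sigma_1$. Any other triangle of index $m$ is disjoint from $T$, so it either misses $U_1$ or lies in $U_1$. In the latter case its three reflex corners contribute $6\pi-\pi=5\pi$. The total is a multiple of $\pi$, whence
\[
\sigma_1\equiv\alpha_2+\alpha_3\pmod\pi .
\]
As $\sigma_1\geq0$ and $0<\alpha_2+\alpha_3<\pi$, this forces $\sigma_1\geq\alpha_2+\alpha_3$. The same argument applies to $U_2$ and $U_3$. Therefore
\[
\pi=\Theta(U)=\sigma_1+\sigma_2+\sigma_3\geq2(\alpha_1+\alpha_2+\alpha_3)=2\pi,
\]
a contradiction. Hence $m=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $|O|$ is the number of components of $\TT^2\setminus\Cb$.

Assume (a), and let $G$ be the dimer model. By Lemma~\ref{lem:O} it is homotopy equivalent to $\TT^2\setminus O$, so $\chi(G)=-|O|$. By Proposition~\ref{pro:faces} it cuts $\TT^2$ into $2\area(\NN)$ discs, so $\chi(G)=-2\area(\NN)$. This proves (b).

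Assume (b). By Lemma~\ref{lem:O} and (C3), the $2\area(\NN)$ points of $O$ lie in distinct cells of index zero. By Theorem~\ref{thm:cells} there are no other cells of index zero, and \eqref{eq:T} holds. Proposition~\ref{pro:G} and (C3) now show that $G_\HH\subset\Cb$, and that each face of $G_\HH$ is a disc containing exactly one point of $O$. Hence there is a strong deformation retraction $h_t$ of $\TT^2\setminus O$ onto $G_\HH$. Let $\rho\colon\TT^2\setminus O\to\Cb$ be the retraction given by Lemma~\ref{lem:O}. Then the restriction of $\rho\circ h_t$ to $\Cb$ is a strong deformation retraction of $\Cb$ onto $G_\HH$.
\end{proof}

\section{Non-simple shells}\label{sec:nonsimple}

By a \emph{perturbation} of an arbitrary shell $\HH$ we mean a simple arrangement $\HH'$ obtained by sufficiently small translations of its lines. It inherits an index map from $\HH$.

\begin{proposition}
Theorem~\ref{thm:main} holds for every polynomial with Newton polygon $\NN$, if condition \eqref{eq:T} and the dimer models refer to an arbitrary perturbation $\HH'$ of its shell.
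\end{proposition}

\begin{proof}
The proof that (a) implies (b) is unchanged. Assume (b). In any perturbation the points of $O$ lie in distinct cells of index zero. By Theorem~\ref{thm:cells}, every perturbation satisfies \eqref{eq:T}, and each of its cells of index zero contains a point of $O$.

Let $p$ lie on $r\geq3$ lines of $\HH$, and lift $p$ and these lines to the plane. In the notation preceding \eqref{eq:YB}, the index near $p$ is $c+s_1+\dots+s_r$. Every vector $s\in\{\pm\frac12\}^r$ is attained at $p$ after a suitable perturbation. By \eqref{eq:T}, either $r=3$ and $c=\pm\frac12$, or $r=4$ and $c=0$.

If $s$ gives index zero, then the perturbed cell containing $p$ also contains a lift of a point of $O$. The signs at that point are not affected by the perturbation, so $s$ already occurs on a sector of $\HH$ at $p$. There are three such vectors if $r=3$ and six if $r=4$, and no product $s_is_j$ with $i\neq j$ is constant on them. Hence the $r$ lines are distinct. They form $2r$ sectors, whose indices alternate in parity, so at most $r$ sectors have index zero. It follows that $r=3$, and that the sectors have indices $0$ and $2c=\pm1$ alternately. Since two coinciding lines would meet a third, such triple points are the only degeneracies of $\HH$.

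In $\HH'$ the point $p$ opens up into a small triangle, of index $4c$ or $-2c$. In either case $G_{\HH'}$ has a trivalent node in this triangle, joined to the nodes of the three surrounding cells of index $2c$. Draw this node at $p$, with its edges in the three sectors of index $2c$, and draw the rest of the graph as before, using the cells of $\HH$. Then $G_{\HH'}\subset\Cb$ by (C3), and each face is a disc containing exactly one point of $O$. We conclude as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
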